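\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Step}[2]{\medskip\noindent{\sl #1.~~#2}\medskip}

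\begin{document}

\title[Multiplicity-free induction and nilpotent subgroups]
{Multiplicity-free induction and nilpotent subgroups in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a nilpotent subgroup of a finite group $G$. If some character of $H$ induces a multiplicity-free character of $G$, then every component of $G$ is of Lie type. This is a converse to the theorem of Gelfand and Graev. If the permutation character $(1_H)^G$ is multiplicity-free, then, with finitely many possible exceptions, the non-abelian composition factors of $G$ are groups $\PSL(2,q)$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Gelfand and Graev \cite{GG}, in the general form given by Steinberg \cite[Theorem 49]{St}, says that a non-degenerate linear character of a maximal unipotent subgroup of a finite group of Lie type induces a character without repeated constituents. So these groups have multiplicity-free characters that are induced from nilpotent subgroups. Which other finite groups do?

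Halasi, Mar\'oti, Navarro and Tiep \cite{HMNT} treated the extreme case. They proved that a group with an \emph{irreducible} character induced from a nilpotent subgroup has no components, that is, no subnormal quasisimple subgroups. Once several constituents are allowed, the groups of Lie type must appear. Our main result says that no other component does.

We call a quasisimple group $L$ \emph{of Lie type} if $L/\bZ(L)$ is isomorphic to a simple group of Lie type. This includes $\Alt(5)$, $\Alt(6)$, $\Alt(8)$ and, by convention, the Tits group.

\begin{thmA}
Let $H$ be a nilpotent subgroup of a finite group $G$, and let $\gamma\in\Irr(H)$. If $\gamma^G$ is multiplicity-free, then every component of $G$ is of Lie type. More generally, if $G$ has $m$ components that are not of Lie type, then some irreducible constituent of $\gamma^G$ has multiplicity at least $m+1$.
\end{thmA}

Components cannot be replaced here by composition factors. For any group $S$, the regular wreath product $C_2\wr S$ has an irreducible character induced from its base group. For simple groups we obtain the following characterization.

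\begin{corB}
Let $S$ be a non-abelian finite simple group other than the Tits group. Then $S$ is of Lie type if and only if some character of a nilpotent subgroup induces a multiplicity-free character of $S$.
\end{corB}

\begin{proof}
One implication is Theorem A, and the other is \cite[Theorem 49]{St}.
\end{proof}

The inducing subgroup, too, is almost forced to be the one that Gelfand and Graev used.

\begin{thmC}
There is an absolute constant $c$ with the following property. Suppose that $H\le G$ is nilpotent, that $\gamma\in\Irr(H)$, and that $\gamma^G$ is multiplicity-free. Let $L$ be a component of $G$ such that $S=L/\bZ(L)$ has order greater than $c$ and is not of the form $\PSL(2,q)$. Let $p$ be the characteristic of $S$.
\begin{enumerate}
\item The inner automorphisms of $S$ induced by elements of $\bN_H(L)$ form a $p$-group, of index at most $c\,|\Out(S)|^2$ in a Sylow $p$-subgroup of $S$.
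\item If $G=S$, then $H$ is a Sylow $p$-subgroup and $\gamma$ is linear. If in addition the field is large enough in terms of the rank, then $\gamma$ is non-trivial on every simple root subgroup.
\end{enumerate}
\end{thmC}

When $\gamma$ is trivial, so that $(G,H)$ is a Gelfand pair, we can control all the composition factors of $G$.

\begin{thmD}
There is an absolute constant $c$ with the following property. Suppose that $(1_H)^G$ is multiplicity-free, and let $S$ be a non-abelian composition factor of $G$.
\begin{enumerate}
\item If $H$ is solvable, then $|S|\le c$ or $S$ is of Lie type of rank at most $c$.
\item If $H$ is nilpotent, then $S$ is of Lie type, and either $|S|\le c$ or $S\cong\PSL(2,q)$ for some $q$.
\end{enumerate}
\end{thmD}

Every simple group $\PSL(2,q)$ occurs in (ii), because $\PGL(2,q)$ and its cyclic subgroup of order $q+1$ form a well-known Gelfand pair. We do not compute the constants in Theorems C and D, and we do not decide whether the Tits group has the property in Corollary B.

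Multiplicity-free permutation characters have been studied at length in particular classes of groups. See \cite{Sa,Wi} for symmetric groups, \cite{BL} for sporadic groups and \cite{Ba} for primitive groups, and \cite{CST} for the general theory with non-trivial $\gamma$. In our theorems $G$ is arbitrary and $H$ need not be maximal, so a reduction to simple groups is needed. For irreducible induction, reductions of this kind are in \cite{As} and \cite{HMNT}.

We borrow two ideas from \cite{HMNT}. One is to enlarge $H$ by a product of subgroups of the components. The other is to use the smallness of nilpotent subgroups of simple groups, which rests on Vdovin's work \cite{V}. As is customary for multiplicity-free characters, we compare an index with a sum of character degrees. This estimate leaves no room for the permutation action of $H$ on the components. We therefore do the reduction in the endomorphism algebra of the induced module, where that action costs nothing (Theorem \ref{red}). Five simple groups then have to be handled by their characters. Theorems A, C and D depend on the classification of finite simple groups.

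\section{Simple groups of Lie type}

All groups are finite unless they are algebraic, and $k(X)$ is the number of conjugacy classes of $X$. We write $a\ll b$ if $a/b$ is bounded above by an absolute constant.

In this section $S=\bG^F/\bZ(\bG^F)$ is simple, where $\bG$ is a simple, simply connected algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $r$ be the rank of $\bG$ and $N$ its number of positive roots. Define $q$ by $|S|_p=q^N$. Thus the Suzuki and Ree groups are defined over the field with $q^2$ elements. We have
\begin{equation}\label{basic}
|\Out(S)|\ll r\log q,\qquad q^{2N+r}\ll |S|\,|\Out(S)|,\qquad k(S)\ll q^r .
\end{equation}
The first two bounds follow from the standard order formulas. The third follows from the inequality $k(\bG^F)\le 27.2\,q^r$ of \cite[Theorem 1.1]{FG}.

We also use the theorem of P\'alfy and Wolf \cite{P,Wo}, in the following weak form. A solvable group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^3$.

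\begin{lem}\label{nonp}
Suppose that $r\ge2$, and let $b(S)$ be the largest order of a nilpotent subgroup of $S$ that is not a $p$-group. Then $b(S)|\Out(S)|^2/q^N\to0$ as $|S|\to\infty$.
\end{lem}

\begin{proof}
The preimage in $\bG^F$ of such a subgroup is $P\times R$, where $P$ is a $p$-group and $R$ is a non-central nilpotent $p'$-group. For $s\in R$, the group $\bC_{\bG}(s)$ is connected reductive of maximal rank. If it has $N_s$ positive roots, then $|P|\le q^{N_s}$. A proper subsystem of an irreducible root system of rank $r$ omits at least $r$ positive roots. Taking $s$ non-central, we get
\begin{equation}\label{Pbound}
|P|\le q^{N-r}.
\end{equation}

\Step{Step 1}{There is an absolute $r_0$ such that $|P||R|\le 2q^{N-r/2}$ if $r>r_0$.}

For large $r$ the group is classical. Its natural module $V$ has dimension $n\le 2r+1$ over $\mathbb F_q$ or $\mathbb F_{q^2}$, and $\bG^F$ acts on $V$ with kernel of order at most $2$. Write the Brauer character of $R$ on $V$ as $\beta=\sum m_i\beta_i$, where the $\beta_i\in\Irr(R)$ are distinct and $m_i>0$. Put $\sigma=\sum\beta_i(1)$. The sum of the distinct irreducible $R$-constituents of $V$ has dimension $\sigma$ and has the same kernel as $V$. Hence $|R|\le 2q^{6\sigma}$. If $\sigma\le r/12$, we are done by \eqref{Pbound}.

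Otherwise $m_i\le n-\sigma+1\le 29n/30$ for all $i$ when $r$ is large, and so $[\beta,\beta]\le 29n^2/30$. Thus $|\beta(s)|\le 59n/60$ for some $s\in R$. Let $a$ be the largest multiplicity of an eigenvalue of $s$. Then $|\beta(s)|\ge 2a-n$, whence $a\le 119n/120$.

Now $2N_s\le\dim\bC_{\bG}(s)$. This dimension is at most $an$ in type $A$, where $2N\sim n^2$. It is at most $(a+1)n/2$ in the other types, where $2N\sim n^2/2$. Therefore $N_s\le N-N/200$ for large $r$, and
\[
|P||R|\le 2q^{N-N/200+6n}\le 2q^{N-r/2}.
\]

\Step{Step 2}{If $r\le r_0$, then $|P||R|\ll q^{N-1}$.}

A finite nilpotent group of semisimple elements normalizes a maximal torus $\mathbf T$ of $\bG$ \cite[II.5.16]{SS}. So $R_0=R\cap\mathbf T$ has bounded index in $R$. The group $\mathbf M=\bC_{\bG}(R_0)^\circ$ is reductive and $F$-stable, contains $\mathbf T$, and has bounded index in $\bC_{\bG}(R_0)$. Let $r'$ be its semisimple rank. Since $R_0\le\bZ(\mathbf M)^F$, we have $|R|\ll q^{r-r'}$.

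If $r'\ge1$, the claim follows from \eqref{Pbound}. If $r'=0$, then $\mathbf M$ is a torus and $|P|\ll1$. In this case $|P||R|\ll q^r\le q^{N-1}$, because $r\ge2$.

\medskip
The two steps and \eqref{basic} prove the lemma.
\end{proof}

\section{Quasisimple groups}

Let $L$ be quasisimple and $S=L/\bZ(L)$. We regard $S\le\Aut(L)\le\Aut(S)$. For $Y\le\Aut(L)$, let $K$ be the preimage in $L$ of $Y\cap S$, and let
\[
D=Y/(Y\cap S)\le\Out(S).
\]
If $\theta\in\Irr(K)$ is $Y$-invariant, we call $(L,Y,\theta)$ a \emph{triple}. We write $\lambda$ for the irreducible character of $\bZ(L)$ under $\theta$, and $e\in\C K$ for the central idempotent of $\theta$. The algebra of the triple is the algebra of fixed points
\[
\cA=(e\,\C L\,e)^Y .
\]
It is stable under the usual Hermitian involution of $\C L$, and so it is semisimple. We say that the triple is \emph{commutative} if $\cA$ is.

\begin{lem}\label{key}
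Let $(L,Y,\theta)$ be a commutative triple, and write $D_\chi$ for the stabilizer in $D$ of $\chi\in\Irr(L)$. Then:
\begin{enumerate}
\item $[\chi_K,\theta]\le|D_\chi|$ for all $\chi\in\Irr(L)$;
\item $|S:Y\cap S|\,\theta(1)\le\sum_{\chi\in\Irr(L|\lambda)}|D_\chi|\,\chi(1)$;
\item $|S|\,\theta(1)^2\le|Y|^2k(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m_\chi=[\chi_K,\theta]$. By Schur's lemma, the centralizer of $K$ in $e\,\C L\,e$ is $\bigoplus_\chi\Mat_{m_\chi}(\C)$. The group $D$ acts on this sum with fixed algebra $\cA$, and it permutes the summands as it permutes the characters. Hence $\cA$ projects onto the fixed algebra of $D_\chi$ in $\Mat_{m_\chi}(\C)$.

The latter is the commutant of a projective representation of $D_\chi$ of degree $m_\chi$. As the commutant is commutative, this representation is multiplicity-free. It therefore embeds in a twisted group algebra of $D_\chi$, which gives (i). Part (ii) follows by computing $\theta^L(1)$.

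Finally, $\sum_{\chi\in\Irr(L|\lambda)}\chi(1)^2=|S|$ and $|\Irr(L|\lambda)|\le k(S)$. By the Cauchy--Schwarz inequality, the right side of (ii) is at most $|D|\sqrt{k(S)|S|}$. This gives (iii).
\end{proof}

For groups of Lie type, part (iii) and \eqref{basic} show that every commutative triple satisfies
\begin{equation}\label{large}
q^N\ll|Y\cap S|\,|\Out(S)|^2 .
\end{equation}
For the other simple groups we prove the following.

\begin{thm}\label{qs}
If $(L,Y,\theta)$ is a commutative triple and $Y$ is nilpotent, then $L$ is of Lie type.
\end{thm}

\begin{proof}
Suppose not. Then $S$ is sporadic, or $S=\Alt(n)$ with $n=7$ or $n\ge9$. In particular $|D|\le2$. Data on individual groups are taken from \cite{ATLAS}.

We use two remarks repeatedly. First, if $\lambda=1$, then we may assume that $L=S$. Second, if $\theta$ is linear and $Y\cap S$ is a Sylow $2$-subgroup of $S$, then $\lambda$ has odd order. Indeed, $K$ then contains a Sylow $2$-subgroup $P$ of the perfect group $L$, and $P\cap\bZ(L)\le P'$ by transfer.

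\Step{Step 1}{$S$ is not $\Alt(n)$ with $n\ge10$.}

Here $Y\le\Sym(n)$. A transitive nilpotent group of degree $\prod p^{a_p}$ is a direct product of transitive $p$-groups of degrees $p^{a_p}$. So in degrees $1,2,\dots,12$ its order is at most
\begin{equation}\label{trans}
1,\ 2,\ 3,\ 8,\ 5,\ 6,\ 7,\ 128,\ 81,\ 10,\ 11,\ 24,
\end{equation}
respectively. For $n\le12$ we bound $|Y|$ by multiplying these numbers over the orbits of $Y$. For every $n$ we have $|Y|\le2^{n-1}$ by \cite{D}. This gives the following table.
\[
\begin{array}{@{}lcccc@{}}
\toprule
n&10&11&12&13\\
\midrule
\text{bound for }|Y|&256&384&1024&4096\\
k(\Alt(n))&24&31&43&55\\
\bottomrule
\end{array}
\]
In each column $|Y|^2k(S)<n!/2$, against Lemma \ref{key}(iii).

For $n\ge14$ we use $k(S)\le 2\pi(n)$, where $\pi(n)$ is the number of partitions of $n$. The inequality $4^{n-1}\cdot2\pi(n)<n!/2$ holds for $n=14$, where $\pi(14)=135$. It persists for larger $n$, since $\pi(n+1)\le2\pi(n)$.

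\Step{Step 2}{$S$ is not $\Alt(9)$.}

As $k(S)=18$, Lemma \ref{key}(iii) gives $|Y|>100$. By \eqref{trans}, $Y$ is a Sylow $2$-subgroup of $\Sym(9)$, of order $128$. The same inequality now shows that $\theta$ is linear. The multiplier of $S$ has order $2$, so we may assume that $L=S$.

The left side of Lemma \ref{key}(ii) is $2835$. The right side is the sum of the irreducible character degrees of $\Sym(9)$. This is the number of solutions of $x^2=1$ in $\Sym(9)$, which is $2620$. We have a contradiction.

\Step{Step 3}{$S$ is not $\Alt(7)$.}

Here $k(S)=9$, so $|Y|>16$. By \eqref{trans}, $Y=D_8\times C_3$ with orbits of lengths $4$ and $3$. Hence $\theta$ is linear, $|D|=2$, and $Y\cap S=C_2^2\times C_3$. The subgroup $C_2^2$ lifts to a quaternion group in $2.\Alt(7)$, so $\lambda$ has odd order. The outer automorphism inverts the centre of $3.\Alt(7)$, while it fixes $\lambda$. Thus $\lambda=1$, and we may assume that $L=S$ and $|K|=12$.

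The irreducible character of degree $35$ takes the value $-1$ on all non-identity elements of $K$. It therefore contains each non-trivial linear character of $K$ three times. The character of degree $14$ labelled by the partition $(5,2)$ takes the value $2$ on these elements, and so contains $1_K$ three times. Whatever $\theta$ is, Lemma \ref{key}(i) fails.

\Step{Step 4}{$S$ is $M_{12}$, $M_{22}$ or $J_2$. Moreover, we may assume that $L=S$, that $K$ is a Sylow $2$-subgroup, that $\theta$ is linear, and that $|D|=2$.}

By now $S$ is sporadic. Let $m$ be the largest order of a Sylow subgroup of $S$. By \cite[Section 2.4]{V}, no nilpotent subgroup of $S$ has order larger than $m$. Hence $|S|\le|\Out(S)|^2m^2k(S)$. Only the following three sporadic groups satisfy this inequality.
\[
\begin{array}{@{}lccc@{}}
\toprule
S&M_{12}&M_{22}&J_2\\
\midrule
|S|&95040&443520&604800\\
m&64&128&128\\
k(S)&15&12&21\\
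\bottomrule
\end{array}
\]
All three have $|S|>m^2k(S)$, so Lemma \ref{key}(iii) yields $|D|\,|Y\cap S|>\theta(1)m$. It follows that $|D|=2$, $\theta(1)=1$, and $|Y\cap S|>m/2\ge32$.

In these groups the Sylow subgroups of odd order have order at most $27$. An element whose order has two prime divisors has centralizer of order at most $24$. So the nilpotent group $Y\cap S$ is a $2$-group, and then it is a Sylow $2$-subgroup. Consequently $\lambda$ has odd order. The multipliers of $M_{12}$ and $J_2$ have order $2$. That of $M_{22}$ has order $12$, and the outer automorphism inverts its $3$-part. Thus $\lambda=1$.

\Step{Final Step}{}

For $M_{22}$, the irreducible character degrees add up to $1806$, and $D$ interchanges the two characters of degree $280$. Lemma \ref{key}(ii) reads $3465\le 2\cdot1806-560=3052$, which is false.

For $J_2$, the degrees add up to $2836$, and $D$ interchanges the two characters of each of the degrees $14$, $21$, $70$, $189$ and $224$. We get $4725\le2\cdot2836-1036=4636$, which is again false.

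For $M_{12}$, the sum of the irreducible characters of degrees $144$ and $176$ vanishes on all non-identity $2$-elements. Its restriction to $K$ is therefore five times the regular character. So one of the two contains $\theta$ at least three times, contrary to Lemma \ref{key}(i).
\end{proof}

\section{Induction and central products}

The next result makes no assumption on the subgroup $H$.

\begin{thm}\label{red}
Let $H\le G$ and $\gamma\in\Irr(H)$. Let $L_1,\dots,L_n$ be the components of $G$, put $S_i=L_i/\bZ(L_i)$, and let $H_i$ be the image of $\bN_H(L_i)$ in $\Aut(L_i)$. Then there are triples $(L_i,Y_i,\theta_i)$, with $H_i\cap S_i\le Y_i\le H_i$, for which the following holds. If exactly $m$ of these triples are not commutative, then $\gamma^G$ has an irreducible constituent of multiplicity at least $m+1$. If $\gamma=1_H$, then all the $\theta_i$ can be taken trivial.
\end{thm}

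\begin{proof}
Let $K_i$ be the preimage in $L_i$ of $H_i\cap S_i$. Form the central products $E=L_1\cdots L_n$ and $K=K_1\cdots K_n$. Since $H$ permutes the $K_i$, the product $J=HK$ is a group in which $K$ is normal. An element $l_1\cdots l_n$ of $H\cap E$, with $l_i\in L_i$, acts on $L_i$ as $l_i$ does. Hence $l_i\in K_i$, and so $J\cap E=K$.

Choose $\psi\in\Irr(J)$ over $\gamma$, taking $\psi=1_J$ if $\gamma=1_H$. Let $\theta\in\Irr(K)$ lie under $\psi$. Let $I$ be the stabilizer of $\theta$ in $J$, and let $\tau\in\Irr(I|\theta)$ be the Clifford correspondent of $\psi$. Then $\tau^G=\psi^G$ is a summand of $\gamma^G$, so it is enough to find the required constituent in $\tau^G$.

Let $\theta_i$ be the unique irreducible constituent of $\theta_{K_i}$, and let $Y_i$ be the image of $\bN_I(L_i)$ in $\Aut(L_i)$. We have $K\le\bN_I(L_i)\le\bN_H(L_i)K$. Hence $H_i\cap S_i\le Y_i\le H_i$, and $(L_i,Y_i,\theta_i)$ is a triple. Call its idempotent $e_i$ and its algebra $\cA_i$. Conjugation by $I$ permutes these triples and their algebras, and $\bN_I(L_i)$ acts trivially on $\cA_i$.

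The idempotent of $\theta$ is $e=e_1\cdots e_n$. The kernel of $L_1\times\dots\times L_n\to E$ is central and lies in the kernel of $\theta_1\times\dots\times\theta_n$. It follows that multiplication gives an isomorphism of algebras
\begin{equation}\label{tensor}
e_1\C L_1e_1\otimes\dots\otimes e_n\C L_ne_n\ \cong\ e\,\C E\,e .
\end{equation}

Let $\Omega$ be the set of those $i$ for which $\cA_i$ is not commutative. We may assume that $m=|\Omega|>0$. For $i\in\Omega$, the semisimple algebra $\cA_i$ contains an element $x_i\ne0$ with $x_i^2=0$. Choose such an element for one $i$ in each $I$-orbit on $\Omega$, and define the others by conjugation. This is unambiguous, because $\bN_I(L_i)$ fixes $x_i$. Then
\[
x=\sum_{i\in\Omega}x_ie
\]
commutes with $I$. Its terms commute with each other and have square zero. So by \eqref{tensor},
\[
x^m=m!\;e\prod_{i\in\Omega}x_i\ne0,\qquad x^{m+1}=0 .
\]

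Let $V$ be a module affording $\tau$. Since $x$ commutes with $I$, the rule $\xi(g\otimes v)=gx\otimes v$ defines a nilpotent $G$-endomorphism $\xi$ of $\C G\otimes_{\C I}V$. We claim that $\xi^m\ne0$.

As $E\cap I=K$, the space $\C E\otimes_{\C K}V$ embeds in $\C G\otimes_{\C I}V$. Suppose that $x^m\otimes V=0$. The $K$-modules $V$ and $\C Ke$ both afford multiples of $\theta$, so also $x^m\otimes\C Ke=0$ in $\C E\otimes_{\C K}\C Ke\cong\C Ee$. This says that $x^m=x^me=0$, which is false. The claim follows.

The endomorphism algebra of the induced module is a direct sum of matrix algebras, whose degrees are the multiplicities in $\tau^G$. A nilpotent matrix with non-zero $m$th power has degree at least $m+1$, and the proof is complete.
\end{proof}

\section{Proofs of Theorems A and C}

\begin{proof}[Proof of Theorem A]
The groups $Y_i$ in Theorem \ref{red} are sections of $H$, so they are nilpotent. By Theorem \ref{qs}, the triple of a component that is not of Lie type is not commutative. Theorem \ref{red} now gives the result.
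\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem \ref{red}, there is a commutative triple $(L,Y,\theta)$ such that $Y$ is nilpotent and $Y\cap S$ is the group of inner automorphisms named in (i). By Theorem A, $S$ is of Lie type, and $r\ge2$ by hypothesis. If $|S|$ is large, then \eqref{large} and Lemma \ref{nonp} force $Y\cap S$ to be a $p$-group. The bound on its index is \eqref{large}.

Now let $G=S$, so that $H$ lies in a Sylow $p$-subgroup $U$. The Steinberg character restricts to the regular character of $U$. Its multiplicity in $\gamma^S$ is therefore $|U:H|\gamma(1)$. Hence $H=U$ and $\gamma$ is linear.

Let $B=UT$ be the Borel subgroup, with Cartan subgroup $T$, and let $W$ be the Weyl group of the $BN$-pair of $S$. If $q$ is large in terms of $r$, then some linear character of $T$ has trivial stabilizer in $W$. Its inflation to $B$ induces an irreducible character $\chi$ of $S$. By Mackey's formula, $[\chi_U,\gamma]$ is the number of $w\in W$ such that $\gamma$ is trivial on $U\cap U^w$. The trivial group and all simple root subgroups occur among these intersections. Since $[\chi_U,\gamma]\le1$, the character $\gamma$ is non-trivial on each simple root subgroup.
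\end{proof}

\section{Proof of Theorem D}

If $M\trianglelefteq G$, then $(1_{HM})^G$ is a summand of $(1_H)^G$. So the hypotheses pass to quotients, and we may assume that $S$ is a component of $G$. In case (ii), Theorem A shows that $S$ is of Lie type.

By Theorem \ref{red}, there is a commutative triple $(S,Y,1_K)$, where $Y$ is a section of $H$ and $K=Y\cap S$. Put $X=SY\le\Aut(S)$. We assume throughout that $|S|$ is large.

\Step{Step 1}{Any two unions of $(Y,Y)$-double cosets in $X$ commute as subsets.}

Let $e_Y=|Y|^{-1}\sum_{y\in Y}y$. The map $a\mapsto ae_Y$ is a homomorphism from $\cA$ to $e_Y\C Xe_Y$. It is onto, since for $s\in S$ the average of the $Y$-conjugates of $ese$ maps to $e_Yse_Y$. So the double coset sums commute. Comparing the supports of their products gives the claim.

\Step{Step 2}{If $Y$ is solvable, then $S$ is of Lie type of bounded rank.}

A solvable subgroup of $\Sym(n)$ has order at most $24^{(n-1)/3}$ by \cite{D}, and $k(\Alt(n))\le2^n$. So Lemma \ref{key}(iii) excludes the large alternating groups. Suppose then that $S$ is classical of large rank $r$, with natural module of dimension $n\le2r+1$.

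By the Borel--Tits theorem \cite[Section 3.1]{GLS}, there is a $Y$-invariant parabolic subgroup $P$ of $S$ with $\bO_p(K)\le\bO_p(P)$. We allow $P=S$. Let $B=UT\le P$ be a Borel subgroup, and let $\Pi$ be the set of simple reflections of the Weyl group $W$ of the $BN$-pair. Write $P=P_J$ with $J\subseteq\Pi$. By the Frattini argument, $PY=P\,\bN_X(B)$. The group $\bN_X(B)$ acts on $\Pi$ by diagram symmetries and preserves $J$.

We claim that it has at most one orbit on $\Pi\setminus J$. Otherwise there are proper invariant subsets $J_1,J_2$ of $\Pi$ that contain $J$ and have union $\Pi$. The subgroups $P_{J_1}\bN_X(B)$ and $P_{J_2}\bN_X(B)$ contain $Y$ and generate $X$. By Step 1, their product is $X$. Hence $S=P_{J_1}P_{J_2}$ and $W=W_{J_1}W_{J_2}$. This is impossible, because the permutation characters of $W$ on the cosets of $W_{J_1}$ and of $W_{J_2}$ have the reflection character in common.

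Thus $|\Pi\setminus J|\le2$, and $J$ contains a connected subdiagram with at least $(|\Pi|-2)/4$ nodes. Therefore $|\bO_p(P)|\le q^{N-\varepsilon r^2}$ for an absolute $\varepsilon>0$. The P\'alfy--Wolf bound, applied to the sum of the composition factors of the natural module under the preimage of $K$, gives $|K:\bO_p(K)|\le q^{6n}$. So $|K|\le q^{N-\varepsilon r^2+6n}$, which contradicts \eqref{large} for large $r$. This proves (i).

\medskip
From now on $Y$ is nilpotent, and we assume for a contradiction that $r\ge2$. By Step 2, $r$ is bounded. Hence $q$ is large and $|D|\ll\log q$.

\Step{Step 3}{$Y$ normalizes a Sylow $p$-subgroup $U$ of $S$ that contains $K$.}

By Lemma \ref{nonp} and \eqref{large}, $K$ lies in a Sylow $p$-subgroup $U$ with $|U:K|\ll(\log q)^2$. Two distinct Sylow $p$-subgroups meet in a subgroup of index at least $q$ in each. So $U$ is the only one that contains $K$, and the claim follows.

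\medskip
Write $B=\bN_S(U)=UT$, and let $D$ act on the abelian group $T$ through $T\cong B/U$. Let $n_0\in\bN_S(T)$ represent the longest element $w_0$ of $W$. For $\delta\in D$, define the subgroup
\[
T_\delta=\{t\in T: t^{w_0}=t^\delta\}.
\]

\Step{Step 4}{$|T:T_\delta|\le|D|^2$ for some $\delta\in D$.}

Put $M=UY$. For $s\in S$, the set $MsM\cap S$ is the union of the double cosets $Us^yU$ with $y\in Y$, and there are at most $|D|$ of these. Now $Y$ preserves $Bn_0B$, which is the largest double coset of $B$. So there is a subset $A\subseteq T$ with $|A|\le|D|$ such that, for all $t\in T$,
\[
Mn_0M\cap S=\bigcup_{a\in A}Un_0aU,\qquad MtM\cap S=\bigcup_{\delta\in D}Ut^\delta .
\]
By Step 1, the element $tn_0=n_0t^{w_0}$ lies in $(Mn_0M)(MtM)$. Hence it lies in $Un_0at^\delta U$ for some $a\in A$ and $\delta\in D$. The Bruhat decomposition gives $t^{w_0}=at^\delta$. Thus $T$ is covered by at most $|D|^2$ cosets of the subgroups $T_\delta$, and the claim follows.

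\Step{Final Step}{}

Let $q_0=p^f$ be $q^2$ for the Suzuki and Ree groups, and $q$ otherwise. We show that for each $\delta\in D$ there is a cyclic subgroup $C\le T$ with
\begin{equation}\label{cyc}
|C|\ge(q_0-1)/2,\qquad|C\cap T_\delta|\le\sqrt{q_0}+1 .
\end{equation}
Diagonal automorphisms act trivially on $T$, so $\delta$ acts as a product of standard field and graph automorphisms.

Suppose first that $S$ is $B_2(2^f)$, $G_2(3^f)$ or $F_4(2^f)$, and that $\delta$ acts non-trivially on the diagram. Take $C=\alpha^\vee(\mathbb F_q^\times)$ for a simple root $\alpha$. Then $w_0$ inverts $C$, while $\delta$ maps it to the corresponding subgroup for a different simple root. So $C\cap T_\delta=1$.

In the remaining cases we choose $C$ as follows. For a Suzuki or Ree group, $C$ is any cyclic subgroup of $T$ of order $q_0-1$. Otherwise $C$ is the image in $S$ of $2\rho^\vee(\mathbb F_q^\times)$, where $2\rho^\vee$ is the sum of the positive coroots. This image has order $(q-1)/\gcd(2,q-1)$. In both situations $w_0$ inverts $C$, and $\delta$ acts on $C$ as $t\mapsto t^{p^j}$ for some $j\ge0$. Therefore $|C\cap T_\delta|$ divides $\gcd(p^f-1,p^j+1)$. Put $g=\gcd(f,j)$. This divisor is $p^g+1$ if $f/g$ is even, and it is at most $2$ otherwise. So \eqref{cyc} holds.

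By \eqref{cyc} and Step 4,
\[
(\sqrt{q_0}-1)/2\le|D|^2\ll(\log q)^2 .
\]
This is false for large $q$, and Theorem D is proved. \qed

\end{document}
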